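\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[square,comma,numbers,sort&compress]{natbib}

\newcommand{\RT}{\mathrm{RT}}
\newcommand{\Z}{\mathbb{Z}}
\setlist[enumerate]{label=\textnormal{(\alph*)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{The repetition threshold for 2-pseudoperiodic words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
An infinite word $w_0w_1\cdots$ is \emph{$2$-pseudoperiodic} if there are positive integers $a<b$ such that $w_i\in\{w_{i+a},w_{i+b}\}$ for all $i$. Let $\RT'(k)$ denote the infimum of the exponents that can be avoided by such a word on $k$ letters. Meleshko, Ochem, Shallit, and Shan conjectured that $\RT'(k)=\tfrac{k-1}{k-2}$ for all $k\geq 4$. We disprove this conjecture for every $k\geq 4$ by showing that $\RT'(k)$ is equal to the ordinary repetition threshold $\RT(k)$. More generally, we prove that every power-free language of exponential growth contains all factors of some $2$-pseudoperiodic word, and that every ratio $b/a$ other than $2$ can be realized. The main step is to show that exponential growth alone forces the existence of uniform morphisms into the language from arbitrarily large alphabets. For $k\geq 57$, we also give an explicit construction with $b=3a=O(k^3\log k)$.

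\noindent
\textbf{MSC 2020:} 68R15, 37B10

\noindent
\textbf{Keywords:} Repetition thresholds, Pseudoperiodic words, Threshold words, Uniform morphisms, Entropy
\end{abstract}

\section{Introduction}\label{Intro}

A word $w=w_0w_1\cdots$, where the $w_i$ are letters, has \emph{period} $p\geq 1$ if $w_i=w_{i+p}$ whenever both sides are defined. The \emph{exponent} of a nonempty finite word is its length divided by its least period. Given a real number $\alpha>1$, a word is \emph{$\alpha$-free} if all of its factors have exponent less than $\alpha$, and \emph{$\alpha^+$-free} if all of its factors have exponent at most $\alpha$. The \emph{repetition threshold} for $k$ letters is
\[
\RT(k)=\inf\{\alpha\colon\ \text{some infinite word on $k$ letters is $\alpha^+$-free}\}.
\]
We have $\RT(2)=2$, $\RT(3)=7/4$, $\RT(4)=7/5$, and $\RT(k)=k/(k-1)$ for $k\geq 5$, and the infimum is always attained. This statement, now called Dejean's theorem, was proved in a long series of papers~\cite{Dejean,Pansiot,MoulinOllagnier,Noori,Carpi,CurrieRampersad,Rao}. The $\RT(k)^+$-free words on $k$ letters are called \emph{threshold words}.

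Meleshko, Ochem, Shallit, and Shan~\cite{MOSS} studied the following relaxation of periodicity. An increasing tuple $(p_1,\ldots,p_t)$ of positive integers is a \emph{pseudoperiod} of the infinite word $\bm{w}=w_0w_1\cdots$ if
\[
w_i\in\{w_{i+p_1},\ldots,w_{i+p_t}\}\qquad\text{for all $i\geq 0$,}
\]
and $\bm{w}$ is then said to be \emph{$t$-pseudoperiodic}. The $1$-pseudoperiodic words are periodic, so they avoid no exponent. At the other extreme, every infinite threshold word on $k\geq 3$ letters has pseudoperiod $(k-1,k,k+1)$; see~\cite[Section~6]{MOSS}. This leaves the case $t=2$, for which one defines
\begin{align*}
\RT'(k)=\inf\{\alpha\colon\ &\text{some $2$-pseudoperiodic infinite word}\\
&\text{on $k$ letters is $\alpha^+$-free}\}.
\end{align*}
Clearly $\RT'(k)\geq\RT(k)$. It is shown in~\cite{MOSS} that $\RT'(2)=7/3$, $\RT'(3)=7/4$, $\RT'(4)\leq 3/2$, and $\RT'(5)\leq 4/3$. The same paper reports a $5/4^+$-free word on six letters with pseudoperiod $(9,24)$ and a $6/5^+$-free word on seven letters with pseudoperiod $(22,33)$, each of length $500000$, and proposes the following.

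\begin{conjecture}[{\cite[Section~6]{MOSS}}]\label{Conj}
If $k\geq 4$, then $\RT'(k)=(k-1)/(k-2)$.
\end{conjecture}

We determine $\RT'(k)$ in all of the open cases, and find that it is always smaller than the conjectured value.

\begin{theorem}\label{Main}
For every $k\geq 3$, there is a $2$-pseudoperiodic infinite threshold word on $k$ letters. Hence $\RT'(k)=\RT(k)$.
\end{theorem}

Theorem~\ref{Main} is a consequence of a more general result. Let $\Sigma_k=\{1,\ldots,k\}$. A \emph{power-free language of exponent $\alpha$} is either the set of all finite $\alpha$-free words, or the set of all finite $\alpha^+$-free words, over a finite alphabet. If $L$ is such a language, then an \emph{$L$-word} is a finite or infinite word whose finite factors all lie in $L$. We say that $L$ \emph{grows exponentially} if the number $C_L(n)$ of its words of length $n$ satisfies $\lim_{n\to\infty}C_L(n)^{1/n}>1$; the limit exists by submultiplicativity. Call a pair of integers $(a,b)$ \emph{admissible} if $1\leq a<b$ and $b\neq 2a$.

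\begin{theorem}\label{General}
Let $L$ be a power-free language that grows exponentially. Then there is an infinite $L$-word $\bm{w}$ such that, for every admissible pair $(a,b)$, the word $\bm{w}$ has pseudoperiod $(ga,gb)$ for some integer $g\geq 1$.
\end{theorem}

The ratio $b/a=2$ has to be excluded. Indeed, a word with pseudoperiod $(1,2)$ alternates forever once two adjacent letters differ. Applying this to each residue class of positions modulo $a$, we see that a word with pseudoperiod $(a,2a)$ is ultimately periodic.

To deduce Theorem~\ref{Main}, we use the following result, which was conjectured by Ochem~\cite{Ochem}.

\begin{theorem}[\cite{Ochem,KolpakovRao,TunevShur,CMR,Gruznov}]\label{Growth}
For every $k\geq 3$, the language of threshold words on $k$ letters grows exponentially.
\end{theorem}

Theorem~\ref{Growth} is due to Ochem~\cite{Ochem} for $k\in\{3,4\}$, to Kolpakov and Rao~\cite{KolpakovRao} for $5\leq k\leq 10$, to Tunev and Shur~\cite{TunevShur} for odd $k$ with $7\leq k\leq 101$, and to Currie, Mol, and Rampersad~\cite{CMR} for $k\geq 27$. The eight values $k\in\{12,14,\ldots,26\}$ are covered by a recent computer-assisted preprint of Gruznov~\cite{Gruznov}. Our proof of Theorem~\ref{Main} depends on that preprint for these eight values only.

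A standard way to build power-free words is to apply a uniform morphism to words of smaller exponent over a larger alphabet. This is how $\RT'(3)$ was found in~\cite{MOSS}, and morphisms and substitutions of this kind are used to prove exponential growth in~\cite{Ochem,TunevShur,Tunev,Gruznov}. In those papers, the constructions are checked by computer, one alphabet at a time. We go in the opposite direction, and obtain the morphisms from exponential growth by means of ergodic theory. The ergodic theory of power-free languages has also been studied by Climenhaga~\cite{Climenhaga}, in connection with measures of maximal entropy.

The article is organized as follows. In Section~\ref{Large}, we show how to make a word $2$-pseudoperiodic with an arbitrarily small increase in exponent, if the alphabet may be enlarged. In Section~\ref{Morphisms}, we prove the existence of the uniform morphisms that reduce the alphabet again. Theorems~\ref{Main} and~\ref{General} are proved in Section~\ref{Proofs}. These proofs give no bound on the pseudoperiod, so in Section~\ref{Explicit} we use Pansiot's encoding to give a constructive proof of Theorem~\ref{Main} for $k\geq 57$.

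We finish this section by fixing notation. We write $w[i,j)$ for $w_iw_{i+1}\cdots w_{j-1}$. A \emph{match} in $w$ is a triple $(i,p,e)$ with $p,e\geq 1$ and
\[
w[i,i+e)=w[i+p,i+p+e).
\]
It has \emph{period} $p$, \emph{excess} $e$, and \emph{span} $[i,i+p+e)$. Thus $w$ is $\alpha$-free if and only if $e/p<\alpha-1$ for all of its matches, and $\alpha^+$-free if and only if $e/p\leq\alpha-1$ for all of its matches. The images of the letters under a morphism are its \emph{blocks}, and the morphism is \emph{$q$-uniform} if all blocks have length $q\geq 1$. Note that a $q$-uniform morphism maps a word with pseudoperiod $(a,b)$ to a word with pseudoperiod $(qa,qb)$. Finally, a word over $\{0,1\}^r$ has $r$ \emph{tracks}, which are the binary words obtained by projecting onto each coordinate.

\section{Pseudoperiodic words over large alphabets}\label{Large}

We first arrange for every track of a word to be pseudoperiodic.

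\begin{lemma}\label{Tracks}
Let $(a,b)$ be admissible, let $s\geq 1$, and put $r=a+2b+(2a+b)s$. There is a uniform morphism $\pi\colon(\{0,1\}^s)^*\to(\{0,1\}^r)^*$ such that the following hold for every infinite word $\bm{u}$ over $\{0,1\}^s$ and every $\beta>1$.
\begin{enumerate}
\item Every track of $\pi(\bm{u})$ has pseudoperiod $(a,b)$.
\item If $\bm{u}$ is $\beta^+$-free, then so is $\pi(\bm{u})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D=a+2b$ and $d=b-a$, so that $r=D+(D-d)s$. For $x\in\{0,1\}^{\Z}$, define
\[
Z(x)=\bigcup_{i\in\Z}\{iD-a,\ iD+dx_i,\ iD+b\}.
\]
From $iD-a$ to $(i+1)D-a$, the gaps between successive elements of $Z(x)$ are $a,b,b$ if $x_i=0$, and $b,a,b$ if $x_i=1$. In particular, two successive gaps are never both equal to $a$. If two elements of $Z(x)$ differed by $d$, then all gaps between them would equal $a$, because $d<b$. There would then be only one such gap, giving $b=2a$. So no two elements of $Z(x)$ differ by $d$.

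Now if $n\in Z(x)$, then one of $n+a$ and $n+b$ is in $Z(x)$. If $n\notin Z(x)$, then one of $n+a$ and $n+b$ is not in $Z(x)$, as these numbers differ by $d$. Hence the characteristic word of any translate of $Z(x)$ has pseudoperiod $(a,b)$.

Let the tracks of $\pi(\bm{u})$ be the characteristic words, on the nonnegative integers, of the following sets:
\begin{itemize}
\item the $D$ sets $Z(\bm{0})+\tau$, where $0\leq\tau<D$ and $\bm{0}$ is the zero sequence;
\item the $(D-d)s$ sets $Z(x)+\tau$, where $0\leq\tau<D-d$ and $x$ is a track of $\bm{u}$, extended to the left by zeros.
\end{itemize}
Then (a) holds. In a set of the second kind, the element $iD+dx_i+\tau$ lies in $[iD,(i+1)D)$, and the elements not of this form make up a $D$-periodic set that does not depend on $x$. So for $0\leq t<D$, the letter at position $iD+t$ of $\pi(\bm{u})$ depends only on $t$ and $u_i$. That is, the map $\pi$ is a $D$-uniform morphism.

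We claim that this letter, in turn, determines $t$ and $u_i$. Its first $D$ coordinates list a full period of the characteristic function of $Z(\bm{0})$, read backwards from $t$. This function has least period $D$, so $t$ is determined. Since $D\geq 2d$, some $\tau\in\{t,t-d\}$ satisfies $0\leq\tau<D-d$. For this $\tau$, we can read off $x_i$ from whether or not $iD+t\in Z(x)+\tau$. This proves the claim.

By the claim, a match $(i,p,e)$ in $\pi(\bm{u})$ has $p=Dq$ for some integer $q$, and the blocks meeting $[i,i+e)$ give a match in $\bm{u}$ with period $q$ and excess at least $e/D$. Part (b) follows.
\end{proof}

The word $\pi(\bm{u})$ need not be pseudoperiodic itself, since different tracks may use different shifts at the same position. We therefore write out the coordinates of each letter one after another. For $M\geq r$, let $\rho_M\colon(\{0,1\}^r)^*\to\{0,1\}^*$ be the $M$-uniform morphism that sends the letter $(c_1,\ldots,c_r)$ to the prefix of length $M$ of $(c_1\cdots c_r)^\omega$.

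\begin{lemma}\label{Rows}
Let $y$ be a word over $\{0,1\}^r$, and let $M\geq r$.
\begin{enumerate}
\item If $y$ is infinite and all of its tracks have pseudoperiod $(a,b)$, then $\rho_M(y)$ has pseudoperiod $(Ma,Mb)$.
\item If $y$ is $\beta^+$-free, then every match $(i,p,e)$ in $\rho_M(y)$ such that $M$ divides $p$ satisfies $e\leq(\beta-1)p+2r-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The letters of $\rho_M(y)$ in any one residue class of positions modulo $M$ spell a track of $y$, which gives (a). For (b), write $p=Mq$, and let $E$ be the number of blocks that meet $[i,i+e)$ in at least $r$ positions. These blocks are consecutive. If the block with index $j$ is one of them, then $y_j$ and $y_{j+q}$ agree in every coordinate. Hence $E\leq(\beta-1)q$. At most two other blocks meet $[i,i+e)$, so $e\leq EM+2(r-1)$.
\end{proof}

It remains to deal with periods that are not multiples of $M$. We do so with a morphism whose blocks are anagrams of one another, a feature that will be needed in Section~\ref{Morphisms}.

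\begin{lemma}\label{Anagrams}
Let $r\geq 1$ and $1<\beta<\beta'$. There are a finite alphabet $C$ with $|C|\geq 2$ and a morphism $\varphi\colon(\{0,1\}^r)^*\to C^*$ with the following properties.
\begin{enumerate}
\item Every block of $\varphi$ contains every letter of $C$ exactly once, and no word $\varphi(y)$ has two equal adjacent letters.
\item If $y$ is infinite and all of its tracks have pseudoperiod $(a,b)$, then $\varphi(y)$ has pseudoperiod $(|C|a,|C|b)$.
\item If $y$ is $\beta^+$-free, then $\varphi(y)$ is $(\beta')^+$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $M\geq\max\{r,2\}$ with $2r/M\leq\beta'-\beta$, and let $C=(\Z/M\Z)\times\{0,1\}$. Put $z=\rho_M(y)$, and obtain $\varphi(y)$ by replacing each letter $z_j$ with the pair of letters
\[
(j\bmod M,\ z_j)\,(j\bmod M,\ 1-z_j).
\]
This defines a $2M$-uniform morphism satisfying (a), and (b) follows from Lemma~\ref{Rows}(a).

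For (c), let $(i,p,e)$ be a match in $\varphi(y)$. Equal letters lie in distinct pairs whose indices are congruent modulo $M$, so $p\geq 2M-1$. If $e=1$, then $e/p\leq 1/M\leq\beta'-1$. Suppose that $e\geq 2$. The first components of two consecutive letters determine their positions modulo $2M$, so $2M$ divides $p$. The pairs meeting $[i,i+e)$ then give a match in $z$ with period $p/2$ and excess at least $e/2$. By Lemma~\ref{Rows}(b),
\[
e\leq(\beta-1)p+4r\leq(\beta-1+2r/M)p\leq(\beta'-1)p.\qedhere
\]
\end{proof}

\section{Uniform morphisms into power-free languages}\label{Morphisms}

Throughout this section, we fix a power-free language $L\subseteq\Sigma_k^*$ of exponent $\alpha$ that grows exponentially.

\begin{theorem}\label{Morphism}
Let $1<\beta<\alpha$, and let $A$ be any finite alphabet. There is a uniform morphism $h\colon A^*\to\Sigma_k^*$ that maps every $\beta^+$-free word over $A$ to an $L$-word.
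\end{theorem}

Call a match \emph{forbidden} if it violates the bound on $e/p$ that defines $L$. Putting $c=1-1/\alpha$, we see that every forbidden match satisfies
\begin{equation}\label{Forbidden}
e\geq c(p+e).
\end{equation}
The blocks of $h$ will be assembled from the words provided by the next lemma.

\begin{lemma}\label{Blocks}
Let $m\geq 2$ and $0<\varepsilon<1$. There are an integer $n\geq 1/\varepsilon$ and words $B_1,\ldots,B_m$ such that
\begin{enumerate}
\item $n\leq|B_i|\leq(1+\varepsilon)n$ for all $i$;
\item $B_iB_j\in L$ whenever $i\neq j$; and
\item no word of length $\lceil\varepsilon n\rceil$ occurs more than once in $B_1,\ldots,B_m$ taken together.
\end{enumerate}
\end{lemma}

We postpone the proof of Lemma~\ref{Blocks}, and first deduce Theorem~\ref{Morphism} from it. The deduction is a synchronization argument of a familiar type; compare~\cite[Lemma~2.1]{Ochem}, \cite{TunevShur}, and~\cite[Lemma~1]{Tunev}.

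\begin{proof}[Proof of Theorem~\ref{Morphism}]
We may assume that $A=\{0,1\}^r$. Choose $\beta'$ with $\beta<\beta'<\alpha$, and take $\varphi\colon A^*\to C^*$ from Lemma~\ref{Anagrams}. Choose $\varepsilon>0$ such that
\[
6\varepsilon\leq c\qquad\text{and}\qquad(1+5\varepsilon)(\beta'-1)<\alpha-1.
\]
Apply Lemma~\ref{Blocks} with $m=|C|$, and let $f\colon C^*\to\Sigma_k^*$ be a morphism with blocks $B_1,\ldots,B_m$. Although $f$ need not be uniform, the morphism $h=f\circ\varphi$ is uniform by Lemma~\ref{Anagrams}(a). Put $\ell=\lceil\varepsilon n\rceil$, and note that $\ell\leq 2\varepsilon n$ and $3\ell\leq cn\leq n$.

Let $y\in A^*$ be $\beta^+$-free. Then $u=\varphi(y)$ is $(\beta')^+$-free and has no two equal adjacent letters. Suppose that $f(u)$ has a forbidden match $(i,p,e)$. By Lemma~\ref{Blocks}(b), its span does not lie within two consecutive blocks of $f$, so $p+e\geq n$. By~\eqref{Forbidden}, we have $e\geq 3\ell$.

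Each of the intervals $[i,i+3\ell)$ and $[i+p,i+p+3\ell)$ meets at most two blocks. So $[i,i+3\ell)$ can be cut into at most three intervals $J$ such that each of $J$ and $J+p$ lies within a single block. One of these intervals has length at least $\ell$. Say that it lies in the block $f(u_t)$, and that its translate lies in the block $f(u_{t+q})$. By Lemma~\ref{Blocks}(c), we have $u_t=u_{t+q}$, and the two intervals have the same offset in their blocks. Hence $q\geq 1$ and $|f(u[t,t+q))|=p$.

Let $[t_0,t_1)$ be the largest interval containing $t$ such that, for every $j\in[t_0,t_1)$, the letters $u_j$ and $u_{j+q}$ exist and are equal. Then $|f(u[j,j+q))|=p$ for $t_0\leq j\leq t_1$. If $[i,i+e)$ extended $\ell$ or more positions past the right end of $f(u[t_0,t_1))$, then $f(u_{t_1})$ and $f(u_{t_1+q})$ would have a common prefix of length $\ell$. Lemma~\ref{Blocks}(c) would give $u_{t_1}=u_{t_1+q}$, contrary to the choice of $t_1$. The same argument, with suffixes, applies at the left end. Writing $E=t_1-t_0\geq 1$, we obtain
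\[
e\leq(1+\varepsilon)nE+2\ell\leq(1+5\varepsilon)nE.
\]
Since $p\geq nq$, and since $(t_0,q,E)$ is a match in $u$, it follows that
\[
\frac{e}{p}\leq(1+5\varepsilon)\frac{E}{q}\leq(1+5\varepsilon)(\beta'-1)<\alpha-1.
\]
This is a contradiction, so $h(y)\in L$. The statement for infinite words follows by taking prefixes.
\end{proof}

To prove Lemma~\ref{Blocks}, we cut the words $B_i$ out of independent random $L$-words. Positive entropy makes a long factor of a random word very hard to predict from the letters before it, whereas the last letters of a match are determined by the letters before them.

\subsection{Regular points}

Let $X\subseteq\Sigma_k^{\Z}$ be the compact set of two-sided infinite $L$-words, and let $T$ be the shift, given by $(Tx)_i=x_{i+1}$. Let $\lambda=\lim C_L(n)^{1/n}>1$, and let $F_n$ be the set of factors of length $n$ of elements of $X$. By compactness, for each $n$ there is an $R$ such that the central factor of length $n$ of every word of length $n+2R$ in $L$ belongs to $F_n$. Then $C_L(jn+2R)\leq k^{2R}|F_n|^j$ for all $j\geq 1$, and so $|F_n|\geq\lambda^n$. Thus $X$ has positive topological entropy.

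We use three standard facts, for which we refer to~\cite{Walters}. First, by the variational principle, there is an ergodic $T$-invariant Borel probability measure $\mu$ on $X$ with entropy $H>0$. Second, if $\iota(x)$ denotes minus the natural logarithm of the conditional probability of the letter $x_0$ given $\cdots x_{-2}x_{-1}$, then $\int\iota\,d\mu=H$. Third, by Birkhoff's ergodic theorem, the averages of an integrable function along the forward orbit and along the backward orbit of $x$ converge to its integral for almost every $x$.

For a finite word $w$, write $\mu(w)$ for the measure of $\{x\in X\colon x[0,|w|)=w\}$. Let $0<\delta<1$ and $n\geq 1$, and put
\[
\ell=\lceil\delta n\rceil\qquad\text{and}\qquad\eta(\delta,n)=\exp(-H\delta n/2).
\]
We say that $x\in X$ is \emph{$(\delta,n)$-regular} if it satisfies both of the following conditions.
\begin{enumerate}[label=\textnormal{(R\arabic*)},leftmargin=*]
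\item Whenever $-n\leq s\leq t\leq n-\ell$, we have $\mu(x[s,t+\ell))\leq\eta(\delta,n)\,\mu(x[s,t))$.
\item No word of length $\ell$ occurs twice in $x[-n,n)$.
\end{enumerate}

\begin{lemma}\label{Guess}
Let $-n\leq s\leq t\leq n-\ell$, let $v$ be a possibly empty word of length at most $t-s$, and let $F\colon\Sigma_k^{t-s}\to\Sigma_k^{\ell}$ be any function. The set of all $x\in X$ that satisfy \textnormal{(R1)} together with
\[
x[s,s+|v|)=v\qquad\text{and}\qquad x[t,t+\ell)=F(x[s,t))
\]
has measure at most $\eta(\delta,n)\,\mu(v)$.
\end{lemma}

\begin{proof}
Partition this set according to the word $w=x[s,t)$. If the part corresponding to $w$ is nonempty, then by (R1) its measure is at most $\mu(wF(w))\leq\eta(\delta,n)\,\mu(w)$. Now sum over the words $w$ of length $t-s$ with prefix $v$.
\end{proof}

The comparison between finite and infinite pasts in the next proof is the one used by Algoet and Cover~\cite{AlgoetCover} to prove the Shannon--McMillan--Breiman theorem.

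\begin{lemma}\label{Regular}
Let $0<\delta<1$. Almost every $x\in X$ is $(\delta,n)$-regular for all sufficiently large $n$.
\end{lemma}

\begin{proof}
For $-n\leq s\leq t\leq n-\ell$, let $P_{s,t}(x)=\mu(x[s,t+\ell))/\mu(x[s,t))$, and let $Q_t(x)$ be the conditional probability of the word $x[t,t+\ell)$ given $\cdots x_{t-2}x_{t-1}$. Both are defined and positive almost everywhere. By the chain rule for conditional probabilities,
\[
-\log Q_t(x)=\sum_{j=t}^{t+\ell-1}\iota(T^jx)
\]
almost everywhere. By the ergodic theorem, for almost every $x$, the sums of $\iota(T^jx)-H$ over the intervals $[0,i)$ and $[-i,0)$ with $0\leq i\leq n$ are all $o(n)$, uniformly in $i$. Hence $-\log Q_t(x)=H\ell+o(n)$, uniformly in $t$.

Given $\cdots x_{t-2}x_{t-1}$, the conditional expectation of $P_{s,t}/Q_t$ is the sum of $\mu(x[s,t)w)/\mu(x[s,t))$ over the words $w$ of length $\ell$ that have positive conditional probability. This sum is at most $1$. By Markov's inequality, the event $P_{s,t}>n^4Q_t$ has measure at most $n^{-4}$. There are at most $4n^2$ pairs $(s,t)$. So by the Borel--Cantelli lemma, for almost every $x$ and all sufficiently large $n$, all of these pairs satisfy
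\[
P_{s,t}(x)\leq n^4\exp(-H\delta n+o(n))\leq\eta(\delta,n).
\]
This is (R1).

Suppose that a word of length $\ell$ occurs in $x[-n,n)$ at the positions $t'<t$. Then $x_j=x_{j-(t-t')}$ for $t\leq j<t+\ell$. For fixed $t$ and $t'$, this recurrence expresses $x[t,t+\ell)$ as a function of $x[-n,t)$, even if the two occurrences overlap. By Lemma~\ref{Guess}, the points that satisfy (R1) but not (R2) form a set of measure at most $4n^2\eta(\delta,n)$. This bound is summable in $n$, so we may apply the Borel--Cantelli lemma once more.
\end{proof}

\subsection{Gluing}

Now fix $\delta=c/3$. Let $G_N$ be the set of points that are $(\delta,n)$-regular for all $n\geq N$, and put
\[
\kappa_N=\sum_{n>N}n^2\eta(\delta,n).
\]
As $N\to\infty$, we have $\kappa_N\to 0$, and $\mu(G_N)\to 1$ by Lemma~\ref{Regular}. For $x,y\in X$, let $x*y$ be the two-sided word that agrees with $x$ at the negative positions, and with $y$ at the nonnegative positions.

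\begin{lemma}\label{Glue}
Let $N\geq 2/\delta$, let $v$ be a word of length $N$, and let $G=\{x\in G_N\colon x[-N,0)=v\}$. For every $x\in G$, we have
\[
\mu(\{y\in G\colon x*y\notin X\})\leq\kappa_N\,\mu(v).
\]
\end{lemma}

\begin{proof}
Let $y\in G$, and suppose that $z=x*y$ has a forbidden match $(i,p,e)$, with span $[i,j)$. Since $z$ agrees with $x$ on $(-\infty,0)$ and with $y$ on $[-N,\infty)$, we have $i<-N$ and $j>0$. Put $n=j-i$ and $\ell=\lceil\delta n\rceil$. Then $n>N$ and $[i,j)\subseteq[-n,n)$. By~\eqref{Forbidden} and the inequality $\delta n\geq 2$, we have $e\geq 3\delta n\geq 2\ell$.

If $j\leq\ell$, then $i+p+\ell=j-e+\ell\leq 0$. In this case, the word $z[i,i+\ell)$ occurs in $x[-n,0)$ at both $i$ and $i+p$, contrary to (R2). So $t=j-\ell$ is positive. The word $y[t,t+\ell)=z[t,j)$ is obtained from the earlier letters of $z$ by copying each letter from $p$ positions back. Since $x$ is fixed, this expresses $y[t,t+\ell)$ as a function of $y[-N,t)$, and the function depends only on $n$, $j$, and $p$.

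By Lemma~\ref{Guess} with $s=-N$, the points $y\in G$ that give rise to a given triple $(n,j,p)$ form a set of measure at most $\eta(\delta,n)\,\mu(v)$. For each $n>N$, there are at most $n^2$ choices of $(j,p)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Blocks}]
Choose $N\geq 2/\delta$ such that $\mu(G_N)\geq 1/2$ and $2m\kappa_N<1$. By averaging, there is a word $v$ of length $N$ for which the set $G$ of Lemma~\ref{Glue} satisfies $\mu(G)\geq\mu(v)/2>0$. Let $\nu$ be the measure $\mu$ conditioned on $G$, and let $y^1,\ldots,y^m$ be independent random points with law $\nu$. Define the random sets
\[
S_i=\{x\in G\colon\ x*y^j\in X\text{ for all $j\neq i$}\}.
\]
There are no difficulties with measurability, since the condition $x*y\in X$ defines a closed subset of $X\times X$. We make three observations.
\begin{itemize}
\item \emph{With positive probability, we have $\mu(S_i)>0$ for all $i$.} By Lemma~\ref{Glue}, for each $x\in G$ and each $j$, the probability that $x*y^j\notin X$ is at most $2\kappa_N$. By Fubini's theorem, the expectation of $\nu(S_1\cap\cdots\cap S_m)$ is at least $1-2m\kappa_N>0$.

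\item \emph{Almost surely, for every $i$, the set $\{t\geq 0\colon T^ty^i\in S_i\}$ has natural density $\mu(S_i)$.} Condition on the points $y^j$ with $j\neq i$. This fixes $S_i$, while $y^i$ still has law $\nu$. As $\nu$ is absolutely continuous with respect to $\mu$, the ergodic theorem applies.

\item \emph{Almost surely, for all sufficiently large $n$, no word of length $\ell=\lceil\varepsilon n\rceil$ occurs more than once in $y^1[0,2n),\ldots,y^m[0,2n)$ taken together.} By Lemma~\ref{Regular}, almost surely every $y^i$ is $(\varepsilon/2,2n)$-regular for all large $n$, and then (R2) rules out two occurrences in the same word. Let $i\neq j$ and $0\leq t,t'\leq 2n-\ell$. Condition on $y^j$, and apply Lemma~\ref{Guess} with a constant function. The probability that $y^i$ is $(\varepsilon/2,2n)$-regular and $y^i[t,t+\ell)=y^j[t',t'+\ell)$ is then at most $\exp(-H\varepsilon n/2)/\mu(G)$. There are at most $4m^2n^2$ choices of $(i,j,t,t')$, so the Borel--Cantelli lemma applies.
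\end{itemize}
Fix points $y^1,\ldots,y^m$ with all three properties. A set of positive natural density meets $[n,(1+\varepsilon)n]$ for all sufficiently large $n$. So we may choose $n\geq 1/\varepsilon$, large enough for the third property, and integers $t_i\in[n,(1+\varepsilon)n]$ such that $T^{t_i}y^i\in S_i$. Let $B_i=y^i[0,t_i)$. Then (a) and (c) hold. If $i\neq j$, then $B_iB_j$ is a factor of $(T^{t_i}y^i)*y^j$, which lies in $X$ by the definition of $S_i$. This gives (b).
\end{proof}

\section{\texorpdfstring{\boldmath$\RT'(k)=\RT(k)$ for all $k\geq 3$}{RT'(k)=RT(k) for all k>=3}}\label{Proofs}

Lemmas~\ref{Tracks} and~\ref{Anagrams}, followed by Theorem~\ref{Morphism}, take care of any one admissible pair. To treat all pairs at once, we compose the resulting morphisms.

\begin{proof}[Proof of Theorem~\ref{General}]
List the admissible pairs as $(a_1,b_1),(a_2,b_2),\ldots$. Let $L_0=L$ have alphabet $A_0$ and exponent $\beta_0$, and choose real numbers $\beta_0>\beta_1>\beta_2>\cdots>1$. For $j\geq 1$, let $L_j$ be the language of $\beta_j^+$-free words over $A_j=\{0,1\}^{s_j}$, where $s_j$ is so large that there is an infinite $\beta_j^+$-free word over $\{0,1\}^{s_j-1}$. Such an $s_j$ exists by Dejean's theorem. The last track can then be filled in arbitrarily, so $L_j$ grows exponentially. For $j\geq 0$, let $\Omega_j$ be the nonempty compact set of one-sided infinite $L_j$-words.

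Fix $j\geq 1$, and choose $\beta'$ with $\beta_j<\beta'<\beta_{j-1}$. Take $\pi$ from Lemma~\ref{Tracks}, applied to $(a_j,b_j)$ and $s_j$. Take $\varphi$ from Lemma~\ref{Anagrams}, applied to $\beta_j$, $\beta'$, and the resulting value of $r$. Then every word in $\varphi(\pi(\Omega_j))$ is $(\beta')^+$-free and has pseudoperiod $(|C|a_j,|C|b_j)$. By Theorem~\ref{Morphism}, there is a uniform morphism $h\colon C^*\to A_{j-1}^*$ that maps $(\beta')^+$-free words to $L_{j-1}$-words. So $h_j=h\circ\varphi\circ\pi$ is a uniform morphism such that $h_j(\Omega_j)\subseteq\Omega_{j-1}$, and every word in $h_j(\Omega_j)$ has a multiple of $(a_j,b_j)$ as a pseudoperiod.

The sets $Y_j=(h_1\circ\cdots\circ h_j)(\Omega_j)$ form a decreasing sequence of nonempty compact subsets of $\Omega_0$, so some word $\bm{w}$ belongs to all of them. Since $h_1,\ldots,h_{j-1}$ are uniform, every word in $Y_j$ has a multiple of $(a_j,b_j)$ as a pseudoperiod. Hence $\bm{w}$ is as required.
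\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Theorem~\ref{Growth}, we may apply Theorem~\ref{General} to the language of threshold words on $k$ letters. This gives a $2$-pseudoperiodic infinite threshold word, so $\RT'(k)\leq\RT(k)$. The reverse inequality holds by definition.
\end{proof}

Since $\RT(k)<(k-1)/(k-2)$ for all $k\geq 4$, every case of Conjecture~\ref{Conj} is false.

\section{\texorpdfstring{An explicit construction for \boldmath$k\geq 57$}{An explicit construction for k>=57}}\label{Explicit}

The construction in this section uses neither Section~\ref{Morphisms} nor Theorem~\ref{Growth}.

\subsection{Pansiot's encoding and Carpi's morphism}

Let permutations of $\Sigma_k$ act on the right, and let $\sigma$ be the morphism from $\{0,1\}^*$ to the symmetric group given by the cycles
\[
\sigma(0)=(1\ 2\ \cdots\ k-1)\qquad\text{and}\qquad\sigma(1)=(1\ 2\ \cdots\ k).
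\]
Following Pansiot~\cite{Pansiot}, a binary word $x$ encodes the word $\gamma(x)$ over $\Sigma_k$ whose letter at position $i$ is the one sent to $1$ by $\sigma(x_0\cdots x_i)$. Put
\[
m=\lfloor(k-3)/6\rfloor\qquad\text{and}\qquad\Lambda=(k-1)(\lfloor k/2\rfloor+1).
\]
Call a word over $\Sigma_m$ a \emph{kernel word} if the number of occurrences of each letter in it is divisible by $4$. We use the following result of Carpi~\cite{Carpi}, in the form given in~\cite[Section~2]{CMR}.

\begin{theorem}[Carpi]\label{CarpiTheorem}
For $k\geq 30$, there is an explicit $\Lambda$-uniform morphism $f_k\colon\Sigma_m^*\to\{0,1\}^*$ with the following properties.
\begin{enumerate}
\item The permutation $\sigma(f_k(v))$ is the identity if and only if $v$ is a kernel word.
\item If $\gamma(f_k(w))$ is not a threshold word, then $w$ has a factor $v$ with a period $q$ such that $v$ contains a kernel word of length $q$ and $(k-1)(|v|+1)\geq kq-3$.
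\end{enumerate}
\end{theorem}

\subsection{Construction}

Let $k\geq 57$, so that $m\geq 9$. Put $s=\lceil\log_2(2k-1)\rceil$ and $r=5s+7$, and let $M=4^j$ be the least power of $4$ such that
\begin{equation}\label{MBound}
M\geq 4r(k-1).
\end{equation}
Since $k\leq 6m+8$ and $m\geq 9$, we have $s\leq m$ and $r(k-1)\leq(5m+7)(6m+7)\leq 4^{m-3}$. Hence $j+2\leq m$.

Let $\bm{u}$ be an infinite threshold word over the alphabet $\{0,1\}^s$, for instance the one constructed by Carpi~\cite{Carpi}. As $2^s\geq 2k-1$, this word is $\beta^+$-free for $\beta=1+1/(2k-2)$. Let $\pi$ be the morphism of Lemma~\ref{Tracks} for $(a,b)=(1,3)$, and let $\bm{z}=\rho_M(\pi(\bm{u}))$. Define $\bm{w}=W_0W_1W_2\cdots$ over $\Sigma_m$ by
\[
W_i=\begin{cases}
121\,c_i, & \text{if $z_i=0$};\\
211\,c_i, & \text{if $z_i=1$},
\end{cases}
\]
where the letter $c_i$ is given by
\[
c_i=3+\max\{t\colon\ 0\leq t\leq j-1\text{ and $4^t$ divides $i+1$}\}.
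\]
The use of the letters $c_i$ to exclude short kernel words is due to Carpi~\cite[Lemma~9.3]{Carpi}. Currie, Mol, and Rampersad~\cite{CMR} observed that this leaves freedom in the placement of the letters $1$ and $2$.

\begin{theorem}\label{ExplicitTheorem}
Let $k\geq 57$, and put $g=4\Lambda M$. Then $\gamma(f_k(\bm{w}))$ is a threshold word on $k$ letters with pseudoperiod $(g,3g)$, and $g=O(k^3\log k)$.
\end{theorem}

\begin{proof}
The estimate for $g$ holds because $M<16r(k-1)$. For $1\leq t\leq j$, note that
\begin{equation}\label{Ruler}
w_n\geq t+2\quad\text{if and only if}\quad\text{$4^t$ divides $n+1$.}
\end{equation}

We first verify the pseudoperiod. The word $W_i\cdots W_{i+M-1}$ contains $2M$ ones and $M$ twos. By~\eqref{Ruler}, for $1\leq t\leq j$, exactly $4^{j+1-t}$ of its letters are at least $t+2$. No letter exceeds $j+2$, so it is a kernel word. By Theorem~\ref{CarpiTheorem}(a), the permutation $\sigma(f_k(W_0\cdots W_{i-1}))$ depends only on $i$ modulo $M$. This permutation and the word $W_i$ determine the factor $U_i$ of $\gamma(f_k(\bm{w}))$ on the interval $[4\Lambda i,4\Lambda(i+1))$. Since $c_{i+M}=c_i$, the word $U_i$ depends only on $z_i$ and on $i$ modulo $M$. By Lemmas~\ref{Tracks}(a) and~\ref{Rows}(a), the word $\bm{z}$ has pseudoperiod $(M,3M)$. Hence $U_i\in\{U_{i+M},U_{i+3M}\}$ for all $i$, and so $\gamma(f_k(\bm{w}))$ has pseudoperiod $(g,3g)$.

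Now let $v$ be a factor of $\bm{w}$ with period $q$ that contains a kernel word $v'$ of length $q$. Then $4$ divides $q$. If $4^t$ divides $q$ for some $1\leq t\leq j$, then by~\eqref{Ruler}, exactly $q/4^t$ letters of $v'$ are at least $t+2$, and so $4^{t+1}$ divides $q$. By induction, the number $4^{j+1}=4M$ divides $q$.

Write $|v|=q+e$, where $e\geq 0$. We claim that
\[
e\leq\frac{q}{2k-2}+8r-2.
\]
This is clear if $e\leq 6$. Otherwise, the first $e$ positions of $v$ cover at least $(e-6)/4$ of the words $W_i$ completely. These give a match in $\bm{z}$ with period $q/4$ and excess at least $(e-6)/4$. By Lemmas~\ref{Tracks}(b) and~\ref{Rows}(b), we have $(e-6)/4\leq(\beta-1)q/4+2r-2$, which is the claim.

By~\eqref{MBound}, we have $8r(k-1)\leq 2M\leq q/2$. Therefore
\begin{align*}
(k-1)(|v|+1)&\leq(k-1)q+\frac{q}{2}+(k-1)(8r-1)\\
&\leq kq-(k-1)\\
&<kq-3.
\end{align*}
Applying Theorem~\ref{CarpiTheorem}(b) to the prefixes of $\bm{w}$, we conclude that $\gamma(f_k(\bm{w}))$ is a threshold word.
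\end{proof}

\section{Conclusion}

The value of $\RT'(k)$ is now known for every $k\geq 2$, and it differs from $\RT(k)$ only when $k=2$. The exceptional value $\RT'(2)=7/3$ shows that the growth hypothesis in Theorem~\ref{General} cannot be dropped. It is also the exponent at which binary power-free languages pass from polynomial to exponential growth, by a theorem of Karhum\"aki and Shallit~\cite{KarhumakiShallit}. So for every $k\geq 2$, we have the single description
\[
\RT'(k)=\inf\{\alpha\colon\ \text{the $\alpha^+$-free language over $\Sigma_k$ grows exponentially}\}.
\]

The pseudoperiods that we obtain are much larger than those in the examples of~\cite{MOSS}. For $k\geq 3$, let $b(k)$ be the least integer $b$ such that some infinite threshold word on $k$ letters has a pseudoperiod $(a,b)$. Theorem~\ref{Main} shows that $b(k)$ exists, and Theorem~\ref{ExplicitTheorem} shows that $b(k)=O(k^3\log k)$.

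\begin{question}
What is the order of growth of $b(k)$?
\end{question}

Finally, Theorem~\ref{General} determines the possible ratios $b/a$, but our use of uniform morphisms gives $a$ and $b$ a large common divisor. In contrast, the ternary threshold words of~\cite[Theorem~36]{MOSS} have pseudoperiod $(18,37)$.

\begin{question}
For every $k\geq 4$, is there an infinite threshold word on $k$ letters with a pseudoperiod $(a,b)$ such that $a$ and $b$ are coprime?
\end{question}

\end{document}
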